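\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\X}{\mathfrak{X}}
\newcommand{\kX}{\mathrm{k}_{\mathfrak{X}}}
\newcommand{\hX}{\mathrm{h}_{\mathfrak{X}}}
\newcommand{\hpi}{\mathrm{h}_{\pi}}
\newcommand{\mX}{\mathrm{m}_{\mathfrak{X}}}
\newcommand{\HallX}{\mathrm{Hall}_{\mathfrak{X}}}
\DeclareMathOperator{\Out}{Out}

\begin{document}

\begin{center}
{\Large\bf A short proof of the reduction criterion\\[2pt]
for relatively maximal subgroups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Fix a nonempty class $\X$ of finite groups that is closed under subgroups, quotients and extensions, and let $\kX(G)$ count the conjugacy classes of maximal $\X$-subgroups of a finite group $G$. For a normal subgroup $N$ of $G$, Guo, Revin and Vdovin showed that $\kX(N)=1$ implies $\kX(G)=\kX(G/N)$. Guo and Revin then proved that the two conditions are equivalent. We give a short proof of their converse implication. A suitable choice of coset representatives shows that the normalizer of a simple subnormal subgroup of $N$ is transitive on the maximal $\X$-subgroups of that simple group. This replaces the Frattini argument for $\X$-Hall subgroups, the study of symplectic groups and the case analysis in the original proof.
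\end{abstract}

\section{Introduction}

\subsection{The main result}

All groups are finite. Throughout, $\X$ is a \emph{complete} class in the sense of Wielandt: it is nonempty, and subgroups, quotients and extensions of $\X$-groups are $\X$-groups. We write $\mX(G)$ for the set of \emph{$\X$-maximal} subgroups of $G$, that is, the $\X$-subgroups lying in no larger $\X$-subgroup. The number of their conjugacy classes is $\kX(G)$. Our subject is the following theorem of Guo and Revin \cite[Theorem~1]{GR}.

\begin{theorem}\label{main}
For every complete class $\X$, every group $G$ and every $N\trianglelefteq G$,
$$\kX(G)=\kX(G/N)\quad\Longleftrightarrow\quad \kX(N)=1.$$
\end{theorem}

The implication $\Leftarrow$ is the earlier reduction theorem of Guo, Revin and Vdovin \cite{GRV}. It is quoted in \cite{GR}, and we quote it too. The implication proved in \cite{GR} is $\Rightarrow$, and this is the one for which we give a new proof. As in \cite{GR}, the classification in \cite{GRV} makes the criterion explicit.

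\begin{corollary}\label{list}
The equality $\kX(G)=\kX(G/N)$ holds exactly when each composition factor of $N$ lies in $\X$ or satisfies one of the arithmetic Conditions {\rm I--VII} of {\rm\cite[Appendix]{GRV}}.
\end{corollary}

\subsection{Motivation and history}

An epimorphism can send an $\X$-maximal subgroup to a subgroup that is not $\X$-maximal, and it can merge conjugacy classes. The equality $\kX(G)=\kX(G/N)$ says that the map $G\to G/N$ does neither. Wielandt proposed to find the groups $N$ for which it holds in \emph{every} group $G$ containing $N$ as a normal subgroup. This was done in \cite{GRV}, where the history of the problem is described. The same paper conjectures \cite[\S1.4]{GRV} that equality for \emph{one} such $G$ already forces $\kX(N)=1$.

The only proof of this conjecture known to us is that of \cite{GR}. It starts from the fact that a simple group $S$ has $0$, $1$, $2$, $3$, $4$ or $9$ classes of $\X$-Hall subgroups \cite{NumbCl,GR2}, and it has three parts. The first establishes a Frattini argument for $\X$-Hall subgroups. The second treats the symplectic groups with nine classes, using the structure of their Hall subgroups and tables of maximal subgroups of classical groups. The third is an analysis of a minimal counterexample in seventeen steps, which rules out the six values in turn.

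\subsection{The new argument}

Let $\pi$ be the set of primes dividing the orders of $\X$-groups. Suppose that $\kX(G)=\kX(G/N)$, where $N$ is a nonabelian minimal normal subgroup with simple factor $S$. We prove directly that the number of classes of $\X$-Hall subgroups of $S$ is a $\pi'$-number (Proposition~\ref{trans}). The only fact about simple groups needed for this is the solvability of $\Out(S)$. By \cite{NumbCl,GR2} the same number is a $\pi$-number, so it equals~$1$.

Thus our proof of $\Rightarrow$ depends on the classification of finite simple groups through the class numbers, which \cite{GR} also uses, and through the Schreier conjecture. It does not use \cite{GRV}. Alternatively, if the results of \cite{GRV} are granted, the class numbers need not be quoted at all; see the closing remark.

Several ingredients come from earlier work. Lemma~\ref{absorb} extends the argument applied to Sylow subgroups in \cite[\S5, step~$6^\circ$]{GR}. Products of conjugates over a transversal occur in \cite[Lemma~10]{Frattini} and \cite[Lemma~2.4]{GR}, for a class of subgroups invariant under all of $N_G(S)$. Both papers also show that an orbit is trivial because its length is a $\pi$-number and a $\pi'$-number, and \cite[Lemma~7]{Frattini} uses a $\pi'$-Hall subgroup of a solvable group of outer automorphisms for this purpose. The new point is that invariance under a $\pi$-Hall subgroup of $N_G(S)/SC_G(S)$ is enough, provided the transversal is adapted to the $\X$-maximal subgroup under study (Lemma~\ref{transversal}).

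\section{Notation and preliminary lemmas}

We keep the meaning of $\pi$, and $\pi'$ is the complementary set of primes. By completeness, $\X$ contains the groups of order $p$ for $p\in\pi$, and hence all solvable $\pi$-groups. We use the following notation.
\begin{itemize}
\item[] $H^A=\{H^a\mid a\in A\}$, where $H^a=a^{-1}Ha$.
\item[] $\HallX(G)$ is the set of \emph{$\X$-Hall} subgroups of $G$, that is, $\X$-subgroups whose index is a $\pi'$-number.
\item[] $\hX(G)$ and $\hpi(G)$ are the numbers of conjugacy classes of $\X$-Hall and of $\pi$-Hall subgroups of $G$.
\end{itemize}
Clearly $\HallX(G)\subseteq\mX(G)$. If $H\in\HallX(G)$ and $A\trianglelefteq G$, then $H\cap A\in\HallX(A)$ and $HA/A\in\HallX(G/A)$.

We use Hall's theorem: a solvable group has a $\pi$-Hall subgroup, and every $\pi$-subgroup is conjugate to a subgroup of it. We also use the Schur--Zassenhaus theorem that the complements to a normal Hall subgroup are conjugate; by \cite{FT} it needs no solvability assumption. See \cite{DH} for these theorems and for the properties of the Frattini subgroup $\Phi(G)$. The results on simple groups that we need are collected in the next lemma.

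\begin{lemma}\label{simple}
Let $S$ be a nonabelian simple group.
\begin{itemize}
\item[$(i)$] {\rm (Schreier conjecture, \cite[Theorem~7.1.1]{GLS}.)} $\Out(S)$ is solvable.
\item[$(ii)$] {\rm \cite[Theorem~1.1]{NumbCl}.} We have $\hpi(S)\in\{0,1,2,3,4,9\}$. Moreover, $\hpi(S)\le1$ if $2\notin\pi$, and $\hpi(S)\le2$ if $3\notin\pi$.
\item[$(iii)$] {\rm \cite[Lemma~12]{GR2}.} If $\hpi(S)=9$, then $\hX(S)\in\{0,1,9\}$.
\end{itemize}
In particular, since $\hX(S)\le\hpi(S)$, the number $\hX(S)$ is zero or a $\pi$-number.
\end{lemma}

The remaining lemmas are elementary. The first is well known; see, for example, \cite[Lemma~2]{GR1}.

\begin{lemma}\label{lift}
If $C\trianglelefteq B$ and $B/C\in\X$, then $B=UC$ for some $\X$-subgroup~$U$.
\end{lemma}

\begin{proof}
Take $U$ minimal with $B=UC$. Then $U\cap C\le\Phi(U)$. The group $\Phi(U)$ is nilpotent, and each prime divisor of $|U|$ divides $|U/\Phi(U)|$, hence divides $|U/(U\cap C)|=|B/C|$. So $U\cap C$ is a nilpotent $\pi$-group, and $U\in\X$.
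\end{proof}

\begin{lemma}\label{absorb}
Let $N\trianglelefteq G$. Then $\kX(G/N)\le\kX(G)$. If equality holds, then the following is true for every $K\in\mX(G)$.
\begin{itemize}
\item[$(i)$] If $V$ is an $\X$-subgroup of $N$ and $V^K\subseteq V^N$, then $V^g\le K$ for some $g\in G$.
\item[$(ii)$] If $A\trianglelefteq N$, then $K\cap A\in\HallX(A)$ and $\mX(A)=\HallX(A)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let bars denote images in $G/N$, and let $K=K_1,K_2,\dots,K_k$ represent the conjugacy classes in $\mX(G)$. By Lemma~\ref{lift}, every $\X$-maximal subgroup of $\overline G$ is conjugate to some $\overline{K_i}$. This gives the inequality.

Suppose that equality holds. Then all the $\overline{K_i}$ must be $\X$-maximal and pairwise nonconjugate. It follows that every $\X$-subgroup $W$ of $G$ with $\overline W=\overline K$ is conjugate to a subgroup of $K$. Indeed, $W$ lies in a conjugate of some $K_i$, so $\overline{K_1}$ lies in a conjugate of $\overline{K_i}$, and this forces $i=1$.

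$(i)$ Put $B=N_{KN}(V)$. The hypothesis on $V$ gives $KN=BN$, so $B/(B\cap N)\cong\overline K\in\X$. By Lemma~\ref{lift}, $B$ has an $\X$-subgroup $U$ with $\overline U=\overline K$. As $U$ normalizes $V$, the product $W=UV$ is an $\X$-subgroup with $\overline W=\overline K$. Hence $W$, and with it $V$, is conjugate to a subgroup of $K$.

$(ii)$ By Sylow's theorem, $(i)$ applies to a Sylow $p$-subgroup of $N$ for each $p\in\pi$. Therefore $K\cap N\in\HallX(N)$, and so $K\cap A\in\HallX(A)$. Every $\X$-maximal subgroup of $A$ lies in some $L\in\mX(G)$, and so it equals the $\X$-Hall subgroup $L\cap A$.
\end{proof}

\begin{lemma}\label{transversal}
Let $C\trianglelefteq D\le G$, where $D/C$ is solvable, and let $T/C$ be a $\pi$-Hall subgroup of $D/C$. For every $\pi$-subgroup $K$ of $G$ there is a right transversal $t_1,\dots,t_n$ of $D$ in $G$ such that $K$ permutes the cosets $Tt_1,\dots,Tt_n$ by right multiplication.
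\end{lemma}

\begin{proof}
Consider a double coset $DgK$. By Hall's theorem in $D/C$, the $\pi$-group $D\cap gKg^{-1}$ is conjugate in $D$ to a subgroup of $T$. Replacing $g$ by a suitable element of $Dg$, we may assume that $D\cap gKg^{-1}\le T$. Then, for $x,y\in K$,
$$Dgx=Dgy\quad\Longrightarrow\quad gxy^{-1}g^{-1}\in T\quad\Longrightarrow\quad Tgx=Tgy.$$
Choose the representatives of the right cosets of $D$ in $DgK$ from the set $gK$. By the displayed implication, the corresponding cosets of $T$ make up the whole $K$-orbit $\{Tgx\mid x\in K\}$. Do this for every double coset.
\end{proof}

\section{Transitivity on the $\X$-Hall subgroups of a simple factor}

\begin{propos}\label{trans}
Let $N$ be a nonabelian minimal normal subgroup of $G$ with $\kX(G)=\kX(G/N)$, and let $S$ be a simple direct factor of $N$. Then $\mX(S)=\HallX(S)$, the group $N_G(S)$ is transitive on this set, and $\kX(S)$ is a $\pi'$-number.
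\end{propos}

\begin{proof}
The first assertion is part of Lemma~\ref{absorb}$(ii)$. Put $D=N_G(S)$ and $C=SC_G(S)$. The group $D/C$ embeds in $\Out(S)$, so it is solvable. Let $T/C$ be a $\pi$-Hall subgroup of it.

\begin{itemize}
\item[$1^\circ$] \emph{There is $H\in\HallX(S)$ with $H^T=H^S$.}
\end{itemize}

Since $T/C\in\X$, Lemma~\ref{lift} gives $T=UC$ with $U\in\X$. Take $L\in\mX(G)$ containing $U$, and put $H=L\cap S$. Then $H\in\HallX(S)$ by Lemma~\ref{absorb}$(ii)$. As $U$ normalizes both $L$ and $S$, we get $H^T=H^{UC}=H^C=H^S$.

\begin{itemize}
\item[$2^\circ$] \emph{Every $H_0\in\mX(S)$ is conjugate to $H$ in $D$.}
\end{itemize}

Take $K\in\mX(G)$ containing $H_0$, so that $H_0=K\cap S$. Let $t_1,\dots,t_n$ be a transversal given by Lemma~\ref{transversal} for this $K$. Then $N=S^{t_1}\times\dots\times S^{t_n}$, and
$$V=H^{t_1}\times\dots\times H^{t_n}$$
is an $\X$-subgroup of $N$. Let $x\in K$. There are a permutation $\sigma$ and elements $y_i\in T$ such that $t_ix=y_it_{i\sigma}$ for all $i$. By $1^\circ$, the subgroup $H^{t_ix}=(H^{y_i})^{t_{i\sigma}}$ is conjugate to $H^{t_{i\sigma}}$ in $S^{t_{i\sigma}}$. Thus $V^x$ and $V$ are conjugate factor by factor, and $V^x\in V^N$.

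Lemma~\ref{absorb}$(i)$ now gives $V^g\le K$ for some $g\in G$. The elements $t_1g,\dots,t_ng$ again form a right transversal of $D$, so one of them, say $d$, lies in $D$. Hence
$$H^d\le V^g\cap S\le K\cap S=H_0 .$$
Since $H^d$ is $\X$-maximal in $S$, we have $H^d=H_0$.

\medskip
By $2^\circ$, the group $D$ permutes the $\kX(S)$ conjugacy classes of $\X$-maximal subgroups of $S$ transitively. By $1^\circ$, the stabilizer of the class $H^S$ contains $T$. So $\kX(S)$ divides the $\pi'$-number $|D:T|$.
\end{proof}

\section{Proof of Theorem~\ref{main} and its corollary}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\kX(N)=1$, then $\kX(G)=\kX(G/N)$ by \cite[Theorem~1]{GRV}.

Conversely, let $\kX(G)=\kX(G/N)$. We use induction on $|N|$ and may assume that $N\ne1$. Let $M\le N$ be a minimal normal subgroup of $G$. By Lemma~\ref{absorb},
$$\kX(G/N)\le\kX(G/M)\le\kX(G),$$
so the three numbers are equal. In particular, $\kX(N/M)=1$ by induction.

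Next, $\kX(M)=1$. This is clear if $M$ is abelian. Otherwise let $S$ be any simple direct factor of $M$. By Proposition~\ref{trans}, applied to $G$ and $M$, the positive integer $\kX(S)=\hX(S)$ is a $\pi'$-number. By Lemma~\ref{simple} it is a $\pi$-number, so it equals~$1$. An $\X$-subgroup of $M$ lies in the product of its projections to the simple factors. Hence the $\X$-maximal subgroups of $M$ are products of $\X$-maximal subgroups of the factors, and $\kX(M)=1$.

The implication $\Leftarrow$ would now give $\kX(N)=\kX(N/M)=1$. To keep the two implications independent, we use Chunikhin's classical argument instead (cf.\ \cite[Lemma~2.1(f)]{NumbCl}). Let $H_1,H_2\in\mX(N)$. These subgroups are $\X$-Hall in $N$ by Lemma~\ref{absorb}$(ii)$. Conjugating $H_2$ first by an element of $N$ and then by an element of $M$, we may assume that $H_1M=H_2M$ and $H_1\cap M=H_2\cap M=:W$. Then the $\pi$-groups $H_1/W$ and $H_2/W$ are complements to the normal $\pi'$-subgroup $N_M(W)/W$ of $N_{H_1M}(W)/W$. They are conjugate by the Schur--Zassenhaus theorem. Thus $\kX(N)=1$.
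\end{proof}

\begin{proof}[Proof of Corollary~\ref{list}]
By \cite[Theorem~1]{GRV}, the condition on the composition factors is equivalent to $\kX(N)=1$. Apply Theorem~\ref{main}.
\end{proof}

\begin{remark}
Parts $(ii)$ and $(iii)$ of Lemma~\ref{simple} were used only to pass from Proposition~\ref{trans} to $\kX(S)=1$. One may use instead \cite[Corollary~1]{GRV}: if $B_0\trianglelefteq B$, then $\kX(B)=1$ if and only if $\kX(B_0)=\kX(B/B_0)=1$.

Indeed, in the setting of Proposition~\ref{trans}, regard $S$ as a normal subgroup of $A=N_G(S)/C_G(S)$, and fix $H\in\HallX(S)$. By Lemma~\ref{lift}, an $\X$-subgroup of $A$ is the image of a subgroup of some $K\in\mX(G)$, so it normalizes $K\cap S\in\HallX(S)$. By transitivity, every $\X$-maximal subgroup of $A$ is therefore conjugate to a subgroup of $N_A(H)$. The factors of the normal series $1\le H\le N_S(H)\le N_A(H)$ are an $\X$-group, a $\pi'$-group and a solvable group, and each has one class of $\X$-maximal subgroups. The quoted result gives $\kX(N_A(H))=1$, whence $\kX(A)=1$. Applied to $S\trianglelefteq A$, it then gives $\kX(S)=1$.
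\end{remark}

\end{document}
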